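\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Virtual retractions in finite extensions of Demushkin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

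\begin{abstract}
Let $p$ be any prime, and let $G$ be a pro-$p$ group with an open non-solvable Demushkin subgroup. We prove that every finitely generated closed subgroup of $G$ is a retract of an open subgroup. This answers a question of Kochloukova recorded by Cusinato. We deduce that a finite extension of a pro-$p$ group of elementary type has this property if and only if it contains no subgroup $\Z_p\rtimes\Z_p$ with faithful action.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a pro-$p$ group. A closed subgroup $H$ is a \emph{virtual retract} of $G$ if there are an open subgroup $U\supset H$ and a continuous homomorphism $U\to H$ which is the identity on $H$. The group $G$ has the \emph{local retraction property}, or (LR), if all of its finitely generated closed subgroups are virtual retracts. For discrete groups this property was studied by Long and Reid \cite{LR}, and the basic examples are free groups and surface groups. The pro-$p$ counterparts of these examples also have (LR). This is due to Lubotzky \cite{Lub} for free pro-$p$ groups, and to Shusterman and Zalesskii \cite{SZ} for non-solvable Demushkin groups. The latter include the maximal pro-$p$ Galois groups of $p$-adic fields containing a primitive $p$th root of unity.

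Property (LR) passes to subgroups, but Minasyan \cite{Min21} showed that it can be lost in a finite extension, and his example has a pro-$p$ version \cite{Cus}. Even finite extensions of free groups were treated only recently, by Minasyan \cite{Min26} in the discrete case and by Cusinato \cite{Cus} in the pro-$p$ case. Question 2 of \cite{Cus}, which is attributed there to Kochloukova, asks whether a pro-$p$ group with an open non-solvable Demushkin subgroup has (LR). We show that it does, with no restriction on $p$.

\begin{introthm}[Theorem \ref{thm:main}]
Every pro-$p$ group with an open non-solvable Demushkin subgroup has the local retraction property.
\end{introthm}

Question 1 of \cite{Cus} asks more generally when (LR) is stable under finite extensions, and an answer is outlined there for right-angled Artin pro-$p$ groups. We do not treat arbitrary groups, but we settle the matter for those expected to occur in Galois theory. Call a pro-$p$ group \emph{elementary} if it can be built from procyclic groups and Demushkin groups by finitely many free pro-$p$ products and semidirect products $G\mapsto\Z_p\rtimes G$. This class contains Efrat's groups of elementary type. Conjecturally, it contains every finitely generated maximal pro-$p$ Galois group of a field with a primitive $p$th root of unity \cite{Efr}.

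\begin{introthm}[Theorem \ref{thm:elementary}]
For a pro-$p$ group $G$ with an open elementary subgroup, the following are equivalent: $G$ has (LR); some open subgroup of $G$ has (LR); $G$ has no closed subgroup $\Z_p\rtimes\Z_p$ with faithful action.
\end{introthm}

The difficulty in the first theorem comes from the torsion of $H$. In the virtually free case, Cusinato writes $U$ as the fundamental group of a graph of finite groups and defines the retraction one vertex at a time. A virtually Demushkin group does not split over a finite subgroup, so here this method produces a map defined only on a virtually free cover of $U$. One equation in $H$ remains to be solved. We solve it in one of two ways, according to whether the torsion of $U$ behaves like the cone points or like the mirrors of a two-dimensional orbifold. For cone points we use Poincar\'e duality and successive approximation by commutators. For mirrors we make the map trivial on some of the torsion, which frees a variable occurring in the equation with unit exponent sum.

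In \S\ref{sec:prelims} we list the known results that we use. The lifting argument of \cite{Cus} is put in the form we need in \S\ref{sec:lifting}. In \S\ref{sec:cohomology} we describe the torsion of a virtually Demushkin group and compute the cohomology relative to it. Both theorems are proved in \S\ref{sec:retractions}.

\subsection{Notation}
All groups are pro-$p$, subgroups are closed, and homomorphisms are continuous. We write $d(G)$ for the minimal number of generators, $\Phi(G)$ for the Frattini subgroup, and $\amalg$ for the free pro-$p$ product. Commutators are $[g,h]=ghg^{-1}h^{-1}$. Two groups are \emph{commensurable} if they have isomorphic open subgroups.

Coefficient modules are discrete $\F_p$-vector spaces, and omitted coefficients are $\F_p$. For a profinite space $X$, the locally constant functions $X\to\cM$ are denoted by $C(X,\cM)$. A group $V$ is of \emph{type FP} if $\bigoplus_n\Hc^n(V)$ is finite dimensional. Such a group is torsion-free, and its open subgroups and retracts are again of type FP.

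\section{Preliminaries}\label{sec:prelims}

\subsection{Demushkin groups}

A finitely generated group $D$ is \emph{Demushkin} if $\dim\Hc^2(D)=1$ and the cup product on $\Hc^1(D)$ is non-degenerate. We use the following standard facts; see \cite[I.4.5]{Ser} and \cite[Chapter III]{NSW}. The solvable Demushkin groups are $\Z/2$ and the groups $\Z_p\rtimes\Z_p$, and all others have $d(D)\ge3$. If $D$ is infinite, then $\cd D=2$, subgroups of infinite index are free, and each open subgroup $V$ is Demushkin with
\begin{equation}\label{eq:euler}
d(V)-2=[D:V]\,(d(D)-2).
\end{equation}

\begin{theorem}[\cite{SZ}]\label{thm:SZ}
Non-solvable Demushkin groups have (LR).
\end{theorem}

\subsection{Graphs of pro-\texorpdfstring{$p$}{p} groups}\label{sec:graphs}

Our reference is \cite{Rib}. The fundamental group $E$ of a finite connected graph of pro-$p$ groups is generated by the vertex groups and by one stable letter $t_e$ for each edge $e$. The relations are $t_e=1$ for $e$ in a chosen maximal tree, and $t_e\partial_0(b)t_e^{-1}=\partial_1(b)$ for $b$ in the group of $e$. The vertex groups will always embed in $E$. Then $E$ acts on a pro-$p$ tree with the given graph as quotient and the conjugates of the given groups as stabilizers. An open subgroup of $E$ is the fundamental group of the finite graph formed by its own stabilizers on this tree.

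The next two results are needed only in \S\ref{sec:elementary}.

\begin{theorem}[Kurosh theorem, \cite{HR}]\label{thm:kurosh}
A finitely generated subgroup $K$ of $D=D_1\amalg\dots\amalg D_n$ is the free product of a free group and the groups $K\cap gD_ig^{-1}$, where $g$ runs over suitable representatives of $K\bs D/D_i$.
\end{theorem}

\begin{theorem}[\cite{WZ}]\label{thm:WZ}
If a finitely generated group $G$ has an open subgroup which is a non-trivial free product, then $G$ is an amalgamated product or HNN extension of proper subgroups over a finite subgroup.
\end{theorem}

\subsection{Virtual retracts}

Restricting retractions shows that (LR) passes to subgroups. We also use the following permanence property.

\begin{lemma}[{\cite[Proposition 2.1]{Cus}}]\label{lem:product}
If $G$ has (LR) and $Q$ is finitely generated and virtually abelian, then $G\times Q$ has (LR).
\end{lemma}

\begin{proof}
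Let $H\subset G\times Q$ be finitely generated, with image $J$ in $G$. As $J\times Q$ is a virtual retract of $G\times Q$, we may assume $J=G$. Let $B$ be a free abelian open normal subgroup of $Q$. The group $H$ acts on $B$ through a finite quotient. By Maschke's theorem over $\mathbf{Q}_p$, there is an $H$-stable $B'\subset B$ with $B'\cap H=1$ and $B'(B\cap H)$ open in $B$. Then $B'\rtimes H$ is open and retracts onto $H$.
\end{proof}

\section{Reduction to a lifting problem}\label{sec:lifting}

The arguments of this section are adapted from \cite[\S3]{Cus}. The first says that an approximate retraction is enough.

\begin{lemma}\label{lem:criterion}
Let $H\subset U$ be finitely generated. If a homomorphism $s:U\to H$ satisfies $s(h)\equiv h \pmod{\Phi(H)}$ for all $h\in H$, then $H$ is a retract of $U$.
\end{lemma}

\begin{proof}
The endomorphism $s|_H$ is surjective, so it is an automorphism because $H$ is finitely generated. Take $(s|_H)^{-1}\circ s$.
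\end{proof}

Fix a subgroup $H$ of a group $G$. For an open normal subgroup $R$ of $G$, we say that a homomorphism to $G$ \emph{lifts to $H$ modulo $R$} if it is congruent modulo $R$ to a homomorphism with values in $H$.

\begin{lemma}\label{lem:edges}
Suppose that $H$ has finitely many conjugacy classes of finite subgroups, and let $M$ be a torsion-free open normal subgroup of $G$. There is an open normal subgroup $R\subset M$ of $G$ with the following property. Let $E$ be the fundamental group of a finite graph of groups with finite edge groups, and let $\pi:E\to HR$ be a homomorphism. If the restriction of $\pi$ to each vertex group lifts to $H$ modulo $R$, then $\pi$ lifts to $H$ modulo $M$.
\end{lemma}

\begin{proof}
Put $K=H\cap M$. The finite subgroups of $H$ form finitely many $K$-conjugacy classes, and by compactness distinct classes remain distinct in some finite quotient of $G$. So we can choose $R$ such that finite subgroups of $H$ with the same image in $G/R$ are $K$-conjugate. Two homomorphisms from a finite group to $H$ which agree modulo $R$ are then $K$-conjugate. Indeed, after conjugation they have the same image, they agree modulo $M$, and the image meets $M$ trivially.

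Let $f_v$ be the given lifts on the vertex groups. Choose $z_e\in H$ congruent to $\pi(t_e)$ modulo $R$, with $z_e=1$ on the maximal tree. For an edge $e$ from $v$ to $w$, the homomorphisms $z_e(f_v\partial_0)z_e^{-1}$ and $f_w\partial_1$ agree modulo $R$, so they are $K$-conjugate. They stay $K$-conjugate when the $f_v$ are replaced by $K$-conjugates. Making such replacements outward from a root, we arrange that they are equal for every edge of the tree. For the other edges we obtain equality by multiplying $z_e$ by an element of $K$. The $f_v$ and $z_e$ now define the required lift.
\end{proof}

\begin{lemma}\label{lem:vertices}
Let $L\subset G$ be a subgroup such that $H\cap gLg^{-1}$ is a virtual retract of $gLg^{-1}$ for all $g\in G$; this always holds if $L$ is finite. For each open normal subgroup $R$ there is an open subgroup $U\supset H$ such that all the inclusions $U\cap gLg^{-1}\to G$ lift to $H$ modulo $R$.
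\end{lemma}

\begin{proof}
Fix $g_0\in G$ and a retraction $\rho:W\to L\cap g_0^{-1}Hg_0$ with $W$ open in $L$. After shrinking $W$, we have $\rho(w)\equiv w\pmod R$ for all $w\in W$. If $O\subset g_0R$ is a small compact open neighborhood of $g_0$, the compact set
\[\{gxg^{-1}:g\in O,\ x\in L,\ x\notin W\}\]
misses $H$. It therefore misses an open subgroup $U\supset H$. For $g\in O$ we get $U\cap gLg^{-1}\subset gWg^{-1}$, and $gwg^{-1}\mapsto g_0\rho(w)g_0^{-1}$ is a lift. Cover $G$ by finitely many sets $O$ and intersect the corresponding groups $U$.
\end{proof}

\section{Cohomology relative to the torsion}\label{sec:cohomology}

A \emph{$W$-graph} $Y$ consists of profinite $W$-spaces $Y^{(0)}$ and $Y^{(1)}$ of vertices and edges, together called cells, and two continuous equivariant endpoint maps. For a $W$-module $\cM$ we have a complex
\begin{equation}\label{eq:complex}
\cM\longrightarrow C(Y^{(0)},\cM)\longrightarrow C(Y^{(1)},\cM)
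\end{equation}
in degrees $0,1,2$. We call $Y$ \emph{acyclic} if this complex has no cohomology for $\cM=\F_p$. Pro-$p$ trees are acyclic.

Write $\Hc^n(W,Y;\cM)$ for the hypercohomology of $W$ in \eqref{eq:complex}. Write $\Hc^n_W(Y,\cM)$ for its hypercohomology in the last two terms, placed in degrees $0,1$. There is a long exact sequence
\begin{equation}\label{eq:les}
\Hc^n(W,Y;\cM)\to\Hc^n(W,\cM)\to\Hc^n_W(Y,\cM)\xrightarrow{\ \delta\ }\Hc^{n+1}(W,Y;\cM),
\end{equation}
compatible with restriction and corestriction. If $W\bs Y$ is finite, Shapiro's lemma gives another,
\begin{equation}\label{eq:mv}
\bigoplus_e\Hc^{n-1}(W_e,\cM)\to\Hc^n_W(Y,\cM)\to\bigoplus_v\Hc^n(W_v,\cM)\to\bigoplus_e\Hc^n(W_e,\cM),
\end{equation}
where the sums run over the orbits of edges and vertices. In particular $\Hc^1(W\bs Y)$ embeds in $\Hc^1_W(Y)$. For an edge $e$, let $e^*_W\in\Hc^1_W(Y)$ be the class of the characteristic function of $We$. If $W'\subset W$ is open, summing over cosets gives
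\begin{equation}\label{eq:coredge}
\cor(e^*_{W'})=[W_e:W'_e]\,e^*_W.
\end{equation}

\subsection{Centralizers}

The next lemma and its corollary are forms of Brown's theorems \cite[Chapter X]{Bro}, whose profinite versions are due to Scheiderer \cite{Sch}. We include proofs, using Serre's tensor power construction.

\begin{lemma}\label{lem:brown}
Let $W$ have an open subgroup of type FP. Let $Y$ be a $W$-graph such that the fixed graph $Y^A$ is acyclic for every finite subgroup $A\ne1$. Then $\Hc^n(W,Y)=0$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the complex \eqref{eq:complex} for $\cM=\F_p$. We first claim that $\Hc^n(A,\mathcal C)=0$ for $n>2$ and $A$ finite. This is clear for $A=1$. Otherwise, let $Y'$ be the union of the $Y^B$ for $1\ne B\subset A$. These graphs and their intersections are acyclic, so $Y'$ is acyclic by Mayer--Vietoris. Hence $\mathcal C$ is quasi-isomorphic to its subcomplex, in degrees $1$ and $2$, of functions vanishing on $Y'$. As $A$ acts freely outside $Y'$, the terms of this subcomplex are direct limits of free $\F_p[A]$-modules. The claim follows.

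Next let $X$ be a profinite $W$-space with finite stabilizers. By Shapiro's lemma, $\Hc^n(W,C(X,\mathcal C))$ is the direct limit of the groups $\bigoplus_{x'\in W\bs X'}\Hc^n(W_{x'},\mathcal C)$ over the finite quotients $X'$ of $X$. Take a class with $n>2$. For each $x\in X$ it dies on $W_x$, and hence on the orbit of the image of $x$ in some finer quotient. By compactness the class is zero.

Finally, let $V$ be an open normal subgroup of type FP and index $k$. Choose a finite resolution of $\F_p$ by finitely generated free $\F_p[[V]]$-modules. Its $k$th completed tensor power is a finite resolution of $\F_p$ by modules over $V\wr(W/V)$, and hence over $W$. Each term is a finite sum of copies of $\F_p[[V^k]]$, permuted by $W/V$ up to sign. The signs can be removed, since a $p$-group has no non-trivial homomorphism to $\F_p^\times$. Thus the terms have the form $\F_p[[X_i]]$, where $X_i$ is a profinite $W$-space on which $V$ acts freely. This resolves $\mathcal C$ by the finitely many complexes $C(X_i,\mathcal C)$, and the previous paragraph finishes the proof.
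\end{proof}

\begin{corollary}\label{cor:classes}
Let $V$ be an open normal subgroup of $W$ of type FP.
\begin{enumerate}
\item If $[W:V]=p$, then $W$ has finitely many conjugacy classes of subgroups $A_i$ of order $p$, each $C_V(A_i)$ is of type FP, and for large $n$ restriction is an isomorphism
\[\Hc^n(W)\simeq\bigoplus_i\Hc^n(A_i\times C_V(A_i)).\]
\item In general, $W$ has finitely many conjugacy classes of finite subgroups.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $Y$ be the space of subgroups of order $p$, viewed as a graph without edges. It is profinite, being the set of elements of order $p$ above a fixed generator of $W/V$. Since $V$ is torsion-free, $Y^A=\{A\}$ for all $A\in Y$. Lemma \ref{lem:brown} gives $\Hc^n(W)\simeq\Hc^n_W(Y)$ for large $n$, and this space is finite dimensional.

If $Y'\subset Y$ is open, closed and invariant, and $A\in Y'$, then the composite $\Hc^n(W/V)\to\Hc^n_W(Y')\to\Hc^n(A)$ is an isomorphism, so $\Hc^n_W(Y')\neq0$. This bounds the number of parts in a partition of $Y$ into such sets, and so $W\bs Y$ is finite. The formula now follows from \eqref{eq:mv}. The groups $C_V(A_i)$ have finite cohomological dimension, so the K\"unneth formula shows that they are of type FP.

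For (2), the orders of finite subgroups are at most $[W:V]$, and we induct on the order for all $W$ at once. A finite subgroup $B\ne1$ has a central subgroup $A$ of order $p$. By (1), applied to the groups $VA$, there are finitely many choices for $A$ up to conjugacy. For each of them $B/A$ lies in $C_W(A)/A$, which has the open normal subgroup $C_V(A)$ of type FP.
\end{proof}

For the rest of this section, $G$ has an open normal infinite Demushkin subgroup $D$.

\begin{lemma}\label{lem:transfer}
Let $V_0\subset D$ be open and normal in $G$, let $V=\Phi(\Phi(V_0))$, and let $B\subset G$ be finite. The map $\cor:\Hc^n(VB)\to\Hc^n(V_0B)$ has rank at most $\dim\Hc^{n-2}(B)$. In particular it is zero for $n=1$.
\end{lemma}

\begin{proof}
For an infinite Demushkin group $V'$, corestriction from $\Phi(V')$ is zero on $\Hc^0$. It is also zero on $\Hc^1$, because $\xi\smile\cor\eta=\cor(\res\xi\smile\eta)=0$ for all $\xi\in\Hc^1(V')$.

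By Shapiro's lemma, the corestrictions along $VB\subset\Phi(V_0)B\subset V_0B$ come from maps of $V_0B$-modules. They therefore induce maps between the Hochschild--Serre spectral sequences $\Hc^i(B,\Hc^j(V'))\Rightarrow\Hc^{i+j}(V'B)$ for $V'=V,\Phi(V_0),V_0$. Each of the two maps vanishes on the rows $j=0,1$, so their composite kills the part of $\Hc^n(VB)$ coming from these rows. The quotient by that part is a subquotient of $\Hc^{n-2}(B,\Hc^2(V))\simeq\Hc^{n-2}(B)$.
\end{proof}

\begin{proposition}\label{prop:centralizer}
If $A\subset G$ has order $p$, then $C_D(A)$ is open, trivial, or isomorphic to $\Z_p$.
\end{proposition}

\begin{proof}
Suppose $C=C_D(A)$ is not open, so that it is free. Put $V=\Phi(\Phi(D))$ and $C'=C_V(A)$. Take $n$ large, $0\ne x\in\Hc^{n-1}(A)$, and $\eta\in\Hc^1(C')$. By Corollary \ref{cor:classes}, some $\omega\in\Hc^n(VA)$ restricts to $x\times\eta$ on $A\times C'$, and to zero on the centralizers of the other classes of subgroups of order $p$.

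Apply the double coset formula to $\res_{A\times C}\cor_{VA}^{DA}\omega$. The term of $g$ factors through the group $I=(A\times C)\cap gVAg^{-1}$. If $A\not\subset I$, then $I$ embeds in $C$ and the term vanishes for $n\geq2$. If $A\subset I$, the term vanishes unless $g^{-1}Ag$ is conjugate to $A$ in $VA$, that is, unless $g$ is in the trivial double coset. Therefore
\[\res_{A\times C}\cor_{VA}^{DA}\omega=x\times\cor_{C'}^C\eta.\]
Since $\cd C\le1$, the map $\cor:\Hc^1(C')\to\Hc^1(C)$ is onto. Lemma \ref{lem:transfer} now gives $\dim\Hc^1(C)\le1$.
\end{proof}

\subsection{The singular graph}

From now on in this section, assume also that $G$ has no non-trivial finite normal subgroup. Dicman's lemma says that finitely many torsion elements with finite conjugacy classes lie in a finite normal subgroup. It rules out the open case of Proposition \ref{prop:centralizer}. So for a finite subgroup $A\ne1$ the groups $C_G(A)$ and $N_G(A)$ are either finite or virtually $\Z_p$. We call $A$ \emph{isolated} in the first case and \emph{axial} in the second. Finite overgroups of isolated groups are isolated, and non-trivial subgroups of axial groups are axial. All finite subgroups have order at most $[G:D]$.

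\begin{lemma}\label{lem:maximal}
Every isolated subgroup lies in a unique maximal isolated subgroup, and the latter is its own normalizer. Every axial subgroup lies in a unique maximal axial subgroup.
\end{lemma}

\begin{proof}
Fix one of the two types. If uniqueness fails, there are distinct maximal subgroups $P,P'$ of that type whose intersection $I$ has the same type. Choose them with $|I|$ as large as possible. Both $N_P(I)$ and $N_{P'}(I)$ are strictly larger than $I$.

These two groups generate a finite subgroup of the same type. In the isolated case this holds because $N_G(I)$ is finite. In the axial case both centralize the open subgroup $C_G(P)\cap C_G(P')$ of $N_G(I)$, and we use Dicman's lemma. By the choice of $I$, a maximal subgroup of this type containing them equals both $P$ and $P'$, a contradiction. Lastly, the normalizer of an isolated group is isolated, so a maximal one is its own normalizer.
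\end{proof}

A \emph{line} is the graph with vertex space $\Z_p$ and an edge joining $x$ to $x+1$ for each $x$. It is acyclic, being the standard tree of $\Z_p$.

\begin{proposition}\label{prop:graph}
There is a $G$-graph $Y$ with finitely many orbits and finite stabilizers such that, for each finite subgroup $A\ne1$:
\begin{enumerate}
\item if $A$ is isolated, then $Y^A$ is a single vertex;
\item if $A$ is axial, then $Y^A$ is a line, and $C_V(A)\bs Y^A$ is a finite cycle for each open normal subgroup $V\subset D$ of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be maximal axial. Then $N_G(B)/B$ is virtually $\Z_p$, and by maximality it has no non-trivial finite normal subgroup. In such a group the centralizer of an open normal copy of $\Z_p$ has finite commutator subgroup by Schur's theorem. It is thus abelian, then torsion-free, and so isomorphic to $\Z_p$. The quotient by it is a finite $p$-subgroup of $\Z_p^\times$. Hence $N_G(B)/B$ is $\Z_p$, or else $p=2$ and it is $\Z_2\rtimes\{\pm1\}$.

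Let this group act on a line $\Lambda_B$, by translations in the first case and by the maps $x\mapsto\pm x+2k$ in the second. In the second, dihedral, case we orient edges from even to odd vertices. In both cases the action on edges is free. In the dihedral case each involution fixes exactly one vertex, and the stabilizer $B_x\subset N_G(B)$ of a vertex $x$ contains $B$ with index $2$. By the maximality of $B$, the group $B_x$ is isolated.

Take the disjoint union of the graphs $G\times_{N_G(B)}\Lambda_B$ and the vertex spaces $G/P$, where $B$ and $P$ run over the classes of maximal axial and maximal isolated subgroups. There are finitely many by Corollary \ref{cor:classes}. This gives one line for each maximal axial subgroup and one vertex for each maximal isolated subgroup. Form $Y$ by identifying each vertex $x$ of a dihedral line with the maximal isolated subgroup containing its stabilizer.

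The vertex $P$ has stabilizer $P$, and all other cells have axial stabilizers. So (1) follows from Lemma \ref{lem:maximal}. Now let $1\ne A\subset B$ with $B$ maximal axial. Then $A$ fixes $\Lambda_B$. This line embeds in $Y$, because $B_x$ and $B_{x'}$ generate an infinite group when $x\ne x'$. By uniqueness of $B$, every cell of $Y^A$ with axial stabilizer lies on $\Lambda_B$.

Suppose $A$ fixes a vertex $P$. Then $1\ne P\cap B\ne P$, so some $g\in P$ outside $B$ normalizes $P\cap B$. By uniqueness it normalizes $B$. Thus $\Lambda_B$ is dihedral and $g\in B_x$ for some $x$. The group $\langle P\cap B,g\rangle$ is not contained in $B$, so it is isolated, and it lies in both $P$ and $B_x$. Hence $x$ is identified with $P$, and $Y^A=\Lambda_B$. Finally, $C_V(A)$ is an infinite torsion-free subgroup of $N_G(B)$, so it acts on $\Lambda_B$ by an open group of translations.
\end{proof}

\subsection{Computing relative cohomology}\label{sec:relative}

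For an open subgroup $U\subset G$, let $Y_U$ be the subgraph of cells whose stabilizer in $U$ is non-trivial. It is a finite union of $U$-orbits, and it contains $Y^A$ for every finite subgroup $1\ne A\subset U$.

\begin{proposition}\label{prop:H2}
Let $U\subset G$ be open.
\begin{enumerate}
\item For each open $W\subset U$, the map $\cor:\Hc^2(W,Y_U)\to\Hc^2(U,Y_U)$ is onto.
\item We have $\dim\Hc^2(U,Y_U)\le1$.
\item For every edge $e$ of $Y_U$, the class $\delta(e_U^*)$ spans $\Hc^2(U,Y_U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:brown} and d\'evissage, the functors $\Hc^n(U,Y_U;-)$ vanish on finite modules for large $n$. If the functor in degree $n+1$ vanishes, then the one in degree $n$ is right exact, so corestriction from any open subgroup is onto in degree $n$. The group $U\cap D$ has cohomological dimension $2$ and acts freely on $Y_U$. By \eqref{eq:les} and \eqref{eq:mv}, its relative cohomology vanishes above degree $2$. Descending induction gives the same vanishing for $U$, and (1) follows.

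The cells of $Y_U$ outside $Y_W$ form finitely many free $W$-orbits, and the functions on a free orbit have no higher $W$-cohomology. So the restriction maps
\begin{equation}\label{eq:restrict}
\Hc^1_W(Y_U)\to\Hc^1_W(Y_W),\qquad \Hc^2(W,Y_U)\to\Hc^2(W,Y_W)
\end{equation}
are onto, with kernels spanned by the classes $f_W^*$ and $\delta(f_W^*)$ respectively, where $f$ runs over the edges of $Y_U$ with $W_f=1$. For these edges $p$ divides $[U_f:W_f]$. By \eqref{eq:coredge}, corestriction to $U$ kills both kernels. We obtain a surjection
\begin{equation}\label{eq:kappa}
\Hc^2(W,Y_W)\longrightarrow\Hc^2(U,Y_U),
\end{equation}
which sends $\delta(e_W^*)$ to $\delta(e_U^*)$ whenever $W_e=U_e$. For $W=U\cap D$ the graph $Y_W$ is empty and the source is $\Hc^2(W)\simeq\F_p$. This proves (2).

For (3), put $B=U_e$. Choose $V_0\subset U\cap D$ open and normal in $G$, and set $W_0=V_0B$ and $W=\Phi(\Phi(V_0))B$. By (2) for $W$ and \eqref{eq:kappa}, it suffices to show that $\delta(e_W^*)\ne0$ in $\Hc^2(W,Y_W)$. If not, then $e_W^*\in\Hc^1_W(Y_W)$ is the image of some $\xi\in\Hc^1(W)$. By the first map in \eqref{eq:restrict}, with $W_0$ in place of $U$, the image of $\cor\xi\in\Hc^1(W_0)$ in $\Hc^1_{W_0}(Y_{W_0})$ is $e^*_{W_0}$. Lemma \ref{lem:transfer} gives $\cor\xi=0$, so $e^*_{W_0}=0$.

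On the other hand, every cell of $Y^B$ has stabilizer exactly $B$ in $W_0$. An element of $W_0$ carrying one such cell to another therefore lies in $N_{W_0}(B)=B\times C_{V_0}(B)$. So the cycle $C_{V_0}(B)\bs Y^B$ embeds in $W_0\bs Y_{W_0}$. It passes once through the image of $e$, which shows $e^*_{W_0}\ne0$, a contradiction.
\end{proof}

We now translate this into a presentation. After choosing a maximal forest and lifts of the cells, the stabilizers make $U\bs Y_U$ a finite graph of finite groups. Let $E_1,\dots,E_c$ be the fundamental groups of its components, and put $E_0=E_1\amalg\dots\amalg E_c$. There is a natural homomorphism $\pi:E_0\to U$, injective on vertex groups. The standard trees of the $E_j$ map equivariantly to $Y_U$, inducing a bijection on orbits and isomorphisms on stabilizers. These trees are acyclic, so \eqref{eq:mv} and the five lemma give
\begin{equation}\label{eq:identify}
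\Hc^n_U(Y_U)\simeq\bigoplus_{j\ge1}\Hc^n(E_j)=\Hc^n(E_0)\qquad(n\ge1),
\end{equation}
compatibly with the maps from $\Hc^n(U)$.

Let $F$ be free on lifts of a basis of $U/\pi(E_0)\Phi(U)$. Extend $\pi$ to a surjection
\[\pi:E=E_0\amalg F\longrightarrow U.\]
Put $S=\ker(\Hc^1(U)\to\Hc^1(E_0))$. Pullback identifies $S$ with $\Hc^1(F)$, that is, with the homomorphisms $E\to\F_p$ which vanish on $E_0$.

\begin{corollary}\label{cor:relation}
The kernel of $\pi:E\to U$ is normally generated by one element $r$. Suppose $r\ne1$. Then $\dim\Hc^2(U,Y_U)=1$, and every component of $U\bs Y_U$ containing an edge has a stable letter whose exponent sum in $r$ is non-zero modulo $p$.
\end{corollary}

\begin{proof}
The minimal number of normal generators is $\dim\Hc^1(\ker\pi)^E$. By the five-term sequence and the choice of $F$, it equals
\[\dim\operatorname{coker}(\Hc^1(U)\to\Hc^1(E_0))+\dim\ker(\Hc^2(U)\to\Hc^2(E_0)).\]
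By \eqref{eq:les} and \eqref{eq:identify}, this is $\dim\Hc^2(U,Y_U)\le1$.

Now suppose $r\ne1$, and let $e$ be an edge. Extend $e_U^*$ by zero on $F$ to a homomorphism $E\to\F_p$. It is a linear combination of the exponent sums of the stable letters in the component of $e$. Since $\delta(e_U^*)\ne0$, it does not factor through $U$, so it is non-zero on $r$.
\end{proof}

\section{Construction of retractions}\label{sec:retractions}

\subsection{Virtually Demushkin groups}

Keep the assumptions and notation of \S\ref{sec:relative}, and assume $d(D)\ge3$. Let $H\subset G$ be a finitely generated subgroup of infinite index, with minimal generating set $h_1,\dots,h_m$. Bars denote images in $\bar H=H/\Phi(H)$. The letter $U$ now stands for an open subgroup containing $H$. The objects $E$, $F$, $S$ and $r$ depend on $U$.

The group $H\cap D$ is free of finite rank, so $H$ has finitely many classes of finite subgroups by Corollary \ref{cor:classes}. Write $H^{\ab}=T\oplus L$ with $T$ finite and $L$ torsion-free. Fix an open normal subgroup $M\subset D$ of $G$ such that $H\cap M$ maps trivially to both $\bar H$ and $T$.

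Let $R$ be as in Lemma \ref{lem:edges}, and apply Lemma \ref{lem:vertices} to the finitely many classes of vertex stabilizers of $Y$. As $E$ is the fundamental group of a finite graph of finite groups, we get, for all sufficiently small $U$, a homomorphism
\begin{equation}\label{eq:phi0}
\varphi_0:E\to H\quad\text{with}\quad\varphi_0\equiv\pi\pmod M.
\end{equation}
Here $U\subset HM$, and $\bar\varphi_0$ is the composite of $\pi$ with the projection $HM\to\bar H$. If $r=1$, then $H$ is a retract of $U$ by Lemma \ref{lem:criterion}. So we may assume $r\ne1$ for all small $U$, and our task is to modify $\varphi_0$ so that it kills $r$. We first show that $F$ is large.

\begin{lemma}\label{lem:large}
We have $\dim S\to\infty$ as $U$ shrinks to $H$.
\end{lemma}

\begin{proof}
Put $V=U\cap D$. By \eqref{eq:euler} and Schreier's inequality, $[D:V]\le d(V)\le[U:V]\,d(U)$. Thus
\begin{equation}\label{eq:rank}
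d(U)\ge[G:U]/[G:D].
\end{equation}
Also $\dim S\ge d(U)-d(E_0)$ and $d(E_0)\le[G:D]\cdot|U\bs Y_U|$. It is therefore enough to show that $|U\bs Y_U|/[G:U]\to0$.

Let $\mu$ be the Haar probability measure on $G$. Counting cosets gives
\[\frac{|U\bs Y_U|}{[G:U]}\le\sum_{y\in G\bs Y}\ \sum_{A\subset G_y,\ |A|=p}\mu\{g:gAg^{-1}\subset U\}.\]
The sets on the right decrease to $\{g:gAg^{-1}\subset H\}$. This is a finite union of double cosets $HgN_G(A)$, and $N_G(A)$ is virtually procyclic. It remains to prove $\mu(HZ)=0$ for every procyclic subgroup $Z$.

By \eqref{eq:rank} there is an open $U_0\supset H$ all of whose open subgroups need at least $m+2$ generators. Put $U_{i+1}=H\Phi(U_i)$. Then $[U_i:U_{i+1}]\ge p^2$, whereas $[Z\cap U_i:Z\cap U_{i+1}]\le p$. Hence
\[\mu(HZ)\le\mu(U_iZ)=[Z:Z\cap U_i]/[G:U_i]\le p^{-i}\]
for all $i$.
\end{proof}

We begin with the case of mirrors.

\begin{proposition}\label{prop:mirrors}
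If $Y_U$ has an edge for every $U$, then $H$ is a virtual retract of $G$.
\end{proposition}

\begin{proof}
For a small $U$, consider the normal subgroup $U'=H\pi(E_0)\Phi(U)$. It has index at least $p^{\dim S-m}$ in $U$. It contains all cell stabilizers of $U$, so $Y_{U'}=Y_U$ and $U'\bs Y_U\to U\bs Y_U$ is a covering with group $U/U'$. This covering has a section because $\pi(E_0)\subset U'$, and so it is trivial. By Lemma \ref{lem:large}, after replacing $U$ by $U'$ we may assume that more than $p^{m(m+1)+1}$ components of $U\bs Y_U$ contain an edge.

For each such component $j$, define $\psi_j:E\to H$ to be trivial on the vertex groups of that component. On all other vertex groups, on all stable letters and on $F$, let it agree with $\varphi_0$. This respects the relations of $E$. Put $\tau_j=\bar\psi_j-\bar\varphi_0$, and choose $\tilde h_i\in E$ with $\pi(\tilde h_i)=h_i$. The vector
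\[(\tau_j(\tilde h_1),\dots,\tau_j(\tilde h_m),\tau_j(r))\in\bar H^{m+1}\]
takes the same value for some $p$ of the components. Make the modification on these $p$ components at once. The $p$ changes add up to zero, so the resulting $\psi:E\to H$ satisfies
\[\bar\psi(\tilde h_i)=\bar h_i,\qquad\bar\psi(r)=0.\]

Choose one of these components, and let $t$ be a stable letter in it as in Corollary \ref{cor:relation}. Killing the vertex groups of the component gives a quotient $E'=E''\amalg\langle t\rangle$ of $E$ through which $\psi$ factors. Let $r'$ be the image of $r$. The endomorphism of $E'$ which fixes $E''$ and sends $t$ to $r'$ is onto modulo $\Phi(E')$, so it is an automorphism. Thus $E'=E''\amalg\langle r'\rangle$.

Define $\psi':E'\to H$ by $\psi'=\psi$ on $E''$ and $\psi'(r')=1$. Since $\bar\psi(r)=0$, we have $\bar\psi'=\bar\psi$. The composite $E\to E'\to H$ descends to a homomorphism $s:U\to H$ with $\bar s(h_i)=\bar h_i$, and Lemma \ref{lem:criterion} applies.
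\end{proof}

Now suppose that $Y_U$ has no edges, so that $E_0$ is a free product of finite groups. Let $\xi:E\to\F_p$ be a homomorphism, let $\beta\in S$, and choose a basis of $F$. There is a unique continuous function $c:E\to\F_p$ which vanishes on $E_0$ and on the basis, and satisfies
\begin{equation}\label{eq:cochain}
c(gg')=c(g)+c(g')+\xi(g)\beta(g').
\end{equation}
It is the corner entry of a homomorphism from $E$ to the unitriangular $3\times3$ matrices with superdiagonal $(\xi,\beta)$. Set
\[\langle\xi,\beta\rangle=c(r).\]
This pairing is bilinear by the uniqueness of $c$. Any other solution of \eqref{eq:cochain} vanishing on $E_0$ differs from $c$ by an element of $S$, and so takes the same value at $r$. In particular the choice of basis does not matter. We use the same notation when $\xi$ and $c$ take values in $\bar H$.

\begin{lemma}\label{lem:pairing}
If $\xi\in S$ and $\langle\xi,S\rangle=0$, then $\xi$ vanishes on $V=U\cap D$. Hence the pairing on $S$ has rank at least $\dim S-\log_p[G:D]$.
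\end{lemma}

\begin{proof}
Let $\cM=\F_p^2$ with the action $u(a,b)=(a+\xi(u)b,b)$. It is an extension of $\F_p$ by $\F_p$. For $\beta\in S$, the unitriangular representation above kills $r$. So $(c,\beta)$ is a cocycle $U\to\cM$ which lifts $\beta$ and vanishes on the chosen vertex stabilizers, and its class comes from $\Hc^1(U,Y_U;\cM)$. Moreover $\Hc^0_U(Y_U,\cM)\to\Hc^0_U(Y_U)$ is onto, since the stabilizers act trivially on $\cM$. From the exact sequence
\[\Hc^0_U(Y_U)\to\Hc^1(U,Y_U)\to S\to0\]
we conclude that $\Hc^1(U,Y_U;\cM)\to\Hc^1(U,Y_U)$ is onto. The connecting map $\Hc^1(U,Y_U)\to\Hc^2(U,Y_U)$ of the extension $\cM$ is therefore zero.

The group $V$ acts freely on $Y_U$, which has no edges. Thus $\Hc^1(V,Y_U)\to\Hc^1(V)$ is onto and $\Hc^2(V,Y_U)=\Hc^2(V)$. By Proposition \ref{prop:H2} and Corollary \ref{cor:relation}, corestriction from this one-dimensional space to $\Hc^2(U,Y_U)$ is bijective. Connecting maps commute with corestriction, so the connecting map $\Hc^1(V)\to\Hc^2(V)$ is zero as well. Up to sign it is the cup product with $\xi|_V$, and so $\xi|_V=0$.
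\end{proof}

\begin{proposition}\label{prop:cones}
If $Y_U$ has no edges for some $U$, then $H$ is a virtual retract of $G$.
\end{proposition}

\begin{proof}
The hypothesis persists as $U$ shrinks. We kill $r$ first in $H^{\ab}$ and then along the lower $p$-central series. The second step follows the method of successive approximation used to classify Demushkin groups \cite{Lab}.

\emph{Step 1: the abelianization.} Let $\lambda:H\to L$ be the projection, and put $K=H\cap D$ and $q=[H:K]$. By Theorem \ref{thm:SZ}, there is a retraction $\rho:KN\to K$ for some open normal subgroup $N\subset D$ of $G$. By the double coset formula, the homomorphism $\theta=\cor_{KN}^{HN}(\lambda\rho)$ restricts to $q\lambda$ on $H$. Thus $q^{-1}\theta$ extends $\lambda$ to the open subgroup $\theta^{-1}(qL)$. The projection $H\to T$ extends to $HM$, trivially on $M$. For small $U$ we therefore have a homomorphism
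\[\alpha:U\to H^{\ab}\]
which extends the quotient map on $H$. On $E_0$, the map $\alpha\pi$ agrees with the reduction of $\varphi_0$ to $H^{\ab}$. The $T$-components agree by \eqref{eq:phi0}, and the $L$-components vanish because $E_0$ is generated by torsion.

\emph{Step 2: the choice of variables.} Let $S'\subset S$ consist of the classes which vanish on $H$ and lift to homomorphisms $U\to\Z_p$. Homomorphisms $U\to\Z_p$ are the linear forms on $F^{\ab}$ killing the image of $r$, and these form a direct summand of corank at most one. So $S'$ has codimension at most $m+1$ in $S$.

The pairing is alternating on $S'$. Indeed, let $\tilde\beta:U\to\Z_p$ lift $\beta$, and let $J$ be the unipotent Jordan block of size $3$ over $\F_p$. Then $u\mapsto J^{\tilde\beta(u)}$ is defined on $U$, is trivial on $\pi(E_0)$, and has superdiagonal $(\beta,\beta)$. So $\langle\beta,\beta\rangle=0$.

By Lemmas \ref{lem:large} and \ref{lem:pairing}, for small $U$ the pairing on $S'$ has rank at least $2m$. Choose $\beta_1,\dots,\beta_m,\gamma_1,\dots,\gamma_m\in S'$ with
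\[\langle\beta_i,\beta_j\rangle=0,\qquad\langle\gamma_i,\beta_j\rangle=\delta_{ij},\]
and choose lifts $\tilde\beta_i,\tilde\gamma_i:U\to\Z_p$. We also view these as functions on $E$. The $\beta_i$ are linearly independent, so $F$ has a basis $x_1,x_2,\dots$ with $\tilde\beta_i(x_j)=\delta_{ij}$ for all $i\le m$ and all $j$.

Take $u_i\in H^{\ab}$ with image $\bar h_i-\langle\bar\alpha\pi,\beta_i\rangle$ in $\bar H$, and put $\alpha'=\alpha+\sum_i\tilde\gamma_iu_i$. Then $\alpha'\pi=\alpha\pi$ on $E_0$. We can thus extend $\varphi_0|_{E_0}$ to a homomorphism $\varphi:E\to H$ lifting $\alpha'\pi$. It satisfies $\varphi(r)\in[H,H]$, and also the following two conditions:
\begin{enumerate}
\item[(i)] $\bar\varphi$ factors through $U$ and induces the quotient map on $H$;
\item[(ii)] $\langle\bar\varphi,\beta_i\rangle=\bar h_i$ for $1\le i\le m$.
\end{enumerate}

\emph{Step 3: approximation.} Put $H_1=H$ and $H_{n+1}=H_n^p[H_n,H]$. Modulo $[H_{n+1},H]$ the group $H_{n+1}$ is central. So the commutator induces an $\F_p$-bilinear map
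\[\bar H\times H_n/H_{n+1}\longrightarrow[H_n,H]/[H_{n+1},H],\]
whose values generate the target. Every element of the target therefore has the form $\prod_{i=1}^m[h_i,y_i]$ with $y_i\in H_n$.

Suppose $\varphi$ satisfies (i) and (ii). Given $i\le m$ and $y\in H_n$, define $\varphi'$ by $\varphi'(x_i)=y\varphi(x_i)$, leaving the values on $E_0$ and on the other $x_j$ unchanged. Then $\bar\varphi'=\bar\varphi+\beta_i\bar y$. Since $\beta_i$ vanishes on $H$ and $\langle\beta_i,\beta_j\rangle=0$, the map $\varphi'$ again satisfies (i) and (ii). Let $c:E\to\bar H$ be the function \eqref{eq:cochain} for $(\bar\varphi,\beta_i)$ and the basis $(x_j)$. We claim that
\[\varphi'(g)\equiv[c(g),y]\;y^{\tilde\beta_i(g)}\,\varphi(g)\pmod{[H_{n+1},H]}.\]
The right side is multiplicative in $g$, by \eqref{eq:cochain} and the congruence $hy^k\equiv[h,y]^ky^kh$. It agrees with $\varphi'$ on $E_0$ and on the basis, which proves the claim. Since $\tilde\beta_i(r)=0$ and $c(r)=\bar h_i$, we get
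\[\varphi'(r)\equiv[h_i,y]\,\varphi(r)\pmod{[H_{n+1},H]}.\]

Consequently, if $\varphi(r)\in[H_n,H]$, then $m$ modifications of this kind move $\varphi(r)$ into $[H_{n+1},H]$ without changing $\varphi$ modulo $H_n$. Do this for $n=1,2,\dots$. As $\bigcap_nH_n=1$, the homomorphisms converge. Their limit kills $r$ and satisfies (i), so Lemma \ref{lem:criterion} applies.
\end{proof}

We can now drop the standing assumptions.

\begin{theorem}\label{thm:main}
Every pro-$p$ group with an open non-solvable Demushkin subgroup has (LR).
\end{theorem}

\begin{proof}
Let $G$ be the group and $D$ the subgroup. Replacing $D$ by its normal core, we may assume it is normal; by \eqref{eq:euler} we still have $d(D)\ge3$. Finite subgroups of $G$ have bounded order, so there is a largest finite normal subgroup $\Delta$. The group $G$ embeds in $G/\Delta\times G/D$, and $D$ embeds in $G/\Delta$. By Lemma \ref{lem:product} we may therefore assume $\Delta=1$. Open subgroups are trivially virtual retracts, and finitely generated subgroups of infinite index are covered by Propositions \ref{prop:mirrors} and \ref{prop:cones}.
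\end{proof}

\subsection{Groups of elementary type}\label{sec:elementary}

We combine Theorem \ref{thm:main} with the induction outlined in \cite{Cus} for right-angled Artin groups; see Remark 3.5 and the discussion of Question 1 there.

Call a group \emph{stable} if every group commensurable with it has (LR). Let $\cB$ be the class of stable groups of type FP whose open subgroups are all freely indecomposable. It contains $\Z_p$ by Lemma \ref{lem:product}. It contains the non-solvable Demushkin groups by Theorem \ref{thm:main}; they are indecomposable because one factor of a decomposition would have $\Hc^2=0$, making the cup product degenerate.

Let $\cP$ be the class of finite free products of groups in $\cB$. By Theorem \ref{thm:kurosh}, it is closed under taking open subgroups. It is also closed under taking free factors. Indeed, let $K$ be a free factor of $D_1\amalg\dots\amalg D_n$ with $D_i\in\cB$. Theorem \ref{thm:kurosh} makes $K\cap gD_ig^{-1}$ a free factor of $gD_ig^{-1}$, so it is trivial or all of it. A second application of that theorem gives $K\in\cP$.

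\begin{proposition}\label{prop:free}
Every group in $\cP$ is stable.
\end{proposition}

\begin{proof}
We show by induction on $d(D)$ that a group $G$ with an open normal subgroup $D\in\cP$ has (LR). We may assume that $D$ is a non-trivial free product, since otherwise $D\in\cB$. By Theorem \ref{thm:WZ}, $G$ splits over a finite subgroup with vertex groups $G_v\ne G$. The group $D$ acts on the corresponding tree with trivial edge stabilizers. It is thus the free product of a free group and representatives of its vertex stabilizers.

No vertex is fixed by all of $D$. Otherwise the normal subgroup $D$ would fix a second vertex in the same $G$-orbit, and hence an edge. So each $D\cap G_v$ is a proper free factor of $D$, and $G_v$ has (LR) by induction.

Let $H\subset G$ be finitely generated. By Theorem \ref{thm:kurosh} for $H\cap D$, each $H\cap gG_vg^{-1}$ is finitely generated, and so is a virtual retract of $gG_vg^{-1}$. By the same theorem, $H\cap D$ is a finite free product of finitely generated subgroups of groups in $\cB$. These are retracts of groups of type FP, so $H\cap D$ is of type FP. Corollary \ref{cor:classes} shows that $H$ has finitely many classes of finite subgroups.

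Choose $M\subset D$ open and normal in $G$ with $H\cap M\subset\Phi(H)$, and choose $R$ as in Lemma \ref{lem:edges}. Take an open subgroup $H\subset U\subset HR$ satisfying Lemma \ref{lem:vertices} for each $L=G_v$. Then $U$ is the fundamental group of a finite graph of groups with finite edge groups and with vertex groups of the form $U\cap gG_vg^{-1}$. So its inclusion in $G$ lifts to $H$ modulo $M$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:central}
If $P\in\cP$, then $\Z_p\times P\in\cB$.
\end{proposition}

\begin{proof}
The product is of type FP. Its open subgroups have non-trivial center, so they are freely indecomposable. It remains to prove stability.

Choose an open subgroup $\Z_p^k\times P'$ of $P$ with $k$ maximal; this is possible since $k\le\cd P$. The group $P'$ is stable: if $G'$ is commensurable with it, then $\Z_p^k\times G'$ has (LR) by Proposition \ref{prop:free}. The open subgroups of $P'$ have trivial center. Otherwise a central copy of $\Z_p$ would be a retract, hence a direct factor, of an open subgroup, contrary to the choice of $k$.

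A group $G$ commensurable with $\Z_p\times P$ has an open normal subgroup $D$ which we may identify with an open subgroup of $\Z_p^{k+1}\times P'$. Its center is $Z=D\cap\Z_p^{k+1}$. This is normal in $G$ and meets $[D,D]$ trivially. Thus $G$ embeds in $G/Z\times G/[D,D]$. The first factor is commensurable with $P'$ and the second is virtually abelian, so $G$ has (LR) by Lemma \ref{lem:product}.
\end{proof}

\begin{theorem}\label{thm:elementary}
Let $G$ be a pro-$p$ group with an open elementary subgroup. The following are equivalent.
\begin{enumerate}
\item $G$ has (LR).
\item Some open subgroup of $G$ has (LR).
\item $G$ has no subgroup $\Z_p\rtimes\Z_p$ with faithful action.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). A normal retract is a direct factor, so the normal copy of $\Z_p$ in a faithful semidirect product $\Z_p\rtimes\Z_p$ is not a virtual retract. Open subgroups of such a product have the same form. Hence (2) implies (3).

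By Proposition \ref{prop:free}, it remains to show that an elementary group satisfying (3) has an open subgroup in $\cP$. We induct on its construction, noting that (3) passes to subgroups. The claim holds for procyclic groups and for non-solvable Demushkin groups. A solvable Demushkin group satisfying (3) is finite or virtually $\Z_p^2$, and $\Z_p^2\in\cB$ by Proposition \ref{prop:central}.

For a free product $G_1\amalg G_2$, choose open normal subgroups $N_i\in\cP$ of $G_i$. The kernel of the map to $G_1/N_1\times G_2/N_2$ lies in $\cP$ by Theorem \ref{thm:kurosh}.

For a semidirect product $\Z_p\rtimes G_1$, condition (3) forces the action $G_1\to\Z_p^\times$ to have finite image. Its kernel then contains an open subgroup $P\in\cP$, and the open subgroup $\Z_p\times P$ lies in $\cP$ by Proposition \ref{prop:central}.
\end{proof}

\end{document}
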